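\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\class}{\mathrm{class}}
\newcommand{\XP}{\mathrm{XPath}}

\title{The extensions of XPath that class automata capture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk and Lasota showed that class automata recognize all unary XPath
queries on data trees. We extend this to a logic that can quantify over a whole
data class, and we determine exactly which data tests, of any arity, can be
added as well. The proof bounds the guidance width of an arbitrary regular query
by $O(n^2)$, where $n$ is the number of states of a nondeterministic automaton
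for the query. This bound is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

A data tree is a tree over a finite alphabet with an equivalence relation $\sim$
on its nodes. The relation models equality of attribute values in an XML
document. The query language XPath uses it in one way only: from a node $x$, a
query navigates to two nodes $y_1,y_2$ and tests $y_1\sim y_2$ or
$y_1\not\sim y_2$. This already makes satisfiability undecidable~\cite{BFG08}.

Boja\'nczyk and Lasota~\cite{BL12} found an automaton model for XPath by
extending the data automata of~\cite{BDMSS11}. A \emph{class automaton} guesses
a labeling of the tree and then checks a regular property for every class of
$\sim$. Their main theorem is that class automata recognize every unary XPath
query. The difficulty is that a query asks for \emph{some} class at each node
$x$, while the automaton speaks about \emph{all} classes. They overcome it by
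drawing a path from each $x$ to one of its two witnesses, using a bounded number
of colors. Their construction uses Ramseyan splits~\cite{Col07}, and its bound
on the number of colors is doubly exponential in the size of a monoid for the
query.

Later work studied decidable restrictions of the automata and of their
inputs~\cite{Wu11,BBFP12}, and the limits of the model with two data values per
node~\cite{Bol11}. On data words, Guha, Manuel and Rishal~\cite{GMR26} relate
class automata to set automata and to existential two-variable logic with class
successor and regular predicates. The colored paths, known as guidance systems,
have also been applied to graphs of bounded treewidth~\cite{BP16}.

In this paper, we ask how far the theorem of Boja\'nczyk and Lasota extends.
There are three answers.

1. The pair of witnesses can be replaced by an entire class. We add to XPath the
construct ``some class $Y$ satisfies $\varphi[x,Y]$'', where $\varphi$ is any
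formula of monadic second-order logic (MSO) that does not mention $\sim$. The
construct can be negated and nested freely. Class automata capture this logic,
and up to relabeling they have the same expressive power. We show that XPath
itself is strictly weaker, even up to relabeling.

2. The two tests of XPath can be replaced by other Boolean combinations of
equalities between $y_1,\ldots,y_k$. We classify all of them: class automata
capture the resulting logic if and only if each test satisfies a simple condition
on partitions, which we call being \emph{disjunctive}. For instance, ``the $k$
nodes have pairwise different values'' and
$y_1\sim y_2\Leftrightarrow y_3\sim y_4$ are captured, but
$y_1\sim y_2\wedge y_3\not\sim y_4$ is not.

3. For a query given by a nondeterministic automaton with $n$ states, $120n^2$
colors suffice. This holds for any number of witnesses, which may even be sets.
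On the other hand, $\Omega(n^2)$ colors are needed already for two witnesses on
data words. We make no attempt to optimize the constant.

The first answer follows from the third by the reduction used in~\cite{BL12}.
The second follows from the first by a further argument, based on the sunflower
lemma.

\section{Preliminaries}

\paragraph{Trees.}
Trees are finite, nonempty and binary: a node has an optional left child and an
optional right child. As in~\cite{BL12}, results on expressive power carry over
to unranked trees through the first-child/next-sibling encoding. A word is a
tree without right children. We add dummy edges above the root and in place of
missing children, so that each node has three incident edges. For a set of nodes
$X$, the tree $t\otimes X$ is $t$ with one more bit in each label, which
indicates membership in $X$.

\paragraph{Automata.}
Tree automata are nondeterministic. An automaton with states $Q$ specifies which
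triples of states may surround a node with a given label, which states may label
the dummy root edge, and which may label the other dummy edges. A \emph{run} is
a labeling of all edges that obeys these constraints; thus all our runs are
accepting. We often cut runs along edges on which they agree and paste the
pieces together.

\paragraph{Data trees and queries.}
A \emph{data tree} is a pair $(t,\sim)$, with $\sim$ an equivalence on the nodes
of $t$. Its equivalence classes are called \emph{classes} or \emph{values}, and
$\class(Y)$ says that the set $Y$ is a class. A \emph{regular query}
$\varphi[x,Y_1,\ldots,Y_k]$ is an MSO formula that uses the labels and the child
relations, but not $\sim$. Equivalently, it is given by an automaton that reads
$t\otimes\set x\otimes Y_1\otimes\cdots\otimes Y_k$. Individual variables are
treated as singleton sets.

\paragraph{Data tests.}
A \emph{test} $\theta(y_1,\ldots,y_k)$ is a Boolean combination of atoms
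$y_i\sim y_j$. The \emph{pattern} of a tuple of nodes is the partition of
$\set{1,\ldots,k}$ that $\sim$ induces, and we identify $\theta$ with the set of
patterns that satisfy it. A \emph{matching} on a partition $P$ is a set $M$ of
pairwise disjoint pairs of distinct blocks. Merging the two blocks in each pair
gives a partition $P+M$. We call $\theta$ \emph{disjunctive} if for every
$P\notin\theta$ and every matching $M$ on $P$,
\begin{equation}\label{eq:disj}
P+M\in\theta \quad\iff\quad P+\set m\in\theta\ \text{ for some } m\in M .
\end{equation}

\begin{example}\label{ex:tests}
The following tests are disjunctive.
\begin{itemize}
\item Every test with $k\le3$, since a matching has at most one pair.
\item Every test built from inequalities using $\wedge$ and $\vee$, since both
sides of~\eqref{eq:disj} are false.
\item Every Boolean combination of atoms $y_1\sim y_j$, since only the pair that
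contains the block of $1$ matters.
\item The test $y_1\sim y_2\Leftrightarrow y_3\sim y_4$. When it fails, exactly
one equality is missing, and only the pair that creates it matters.
\end{itemize}
The negation of the last test is not disjunctive, and neither are
$y_1\sim y_2\wedge y_3\sim y_4$ and $y_1\sim y_2\wedge y_3\not\sim y_4$. In each
case, take the partition into singletons, and match $1$ with $2$ and $3$ with
$4$.
\end{example}

\paragraph{Extensions of XPath.}
Fix a set of tests $\Theta$. Unary queries are built inductively by the rules
below. In each rule, $\varphi$ is an MSO formula that may use previously built
queries as unary predicates, and makes no other use of $\sim$.
\begin{enumerate}
\item[(R1)] $\varphi[x]$;
\item[(R2)] $\exists y_1\cdots\exists y_k\ \ \theta(y_1,\ldots,y_k)\wedge
\varphi[x,y_1,\ldots,y_k]$, \ where $\theta\in\Theta$;
\item[(R3)] $\exists Y\ \ \class(Y)\wedge\varphi[x,Y]$.
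\end{enumerate}
We write $\XP(\Theta)$ for the logic with rules (R1) and (R2), and
$\XP^+(\Theta)$ for the logic with all three. A query is \emph{boolean} if $x$
does not occur freely in it. The Extended Regular XPath of~\cite{BL12}, which we
call simply XPath, is the logic $\XP(\set{y_1\sim y_2,\ y_1\not\sim y_2})$.

\section{Class automata}

A class automaton consists of a nondeterministic letter-to-letter transducer and
a regular tree language, the \emph{class condition}. It accepts $(t,\sim)$ if the
transducer has an output $s$ on $t$ such that $s\otimes Y$ satisfies the class
condition for every class $Y$. A \emph{relabeling} applies a function between
alphabets to all labels of a data tree. We use the following facts
from~\cite[Section~3]{BL12}.

\begin{lemma}\label{lem:closure}
The languages of class automata are exactly those defined by formulas
\[
\exists X_1\cdots\exists X_r\ \forall Y\quad
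\class(Y)\Rightarrow\varphi[X_1,\ldots,X_r,Y]
\]
with $\varphi$ regular. They are closed under union, intersection, and images and
inverse images under relabelings.
\end{lemma}

\paragraph{Main result.}
A class automaton \emph{recognizes} a unary query $\phi$ if it accepts exactly
the language $L_\phi$ of data trees $(t\otimes X,\sim)$ in which $X$ is the set
of nodes selected by $\phi$.

\begin{theorem}\label{thm:main}
For every set of tests $\Theta$, the following are equivalent.
\begin{enumerate}
\item[(a)] All tests in $\Theta$ are disjunctive.
\item[(b)] Every unary query of $\XP^+(\Theta)$ over data trees is recognized by
a class automaton.
\item[(c)] For every boolean query of $\XP(\Theta)$, the data words that satisfy
it form the language of a class automaton.
\end{enumerate}
When these conditions hold, the languages of class automata are exactly the
images, under relabelings, of the languages defined by boolean queries of
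$\XP^+(\Theta)$.
\end{theorem}

The theorem rests on three propositions.

\begin{proposition}\label{prop:class}
If $\varphi$ is regular, then a class automaton recognizes the query
$\exists Y\ \class(Y)\wedge\varphi[x,Y]$.
\end{proposition}

\begin{proposition}\label{prop:test}
If $\varphi$ is regular and $\theta$ is disjunctive, then a class automaton
recognizes the query $\exists\bar y\ \theta(\bar y)\wedge\varphi[x,\bar y]$.
\end{proposition}

\begin{proposition}\label{prop:hard}
If $\theta$ is not disjunctive, then for some regular $\varphi$, no class
automaton defines the property
$\neg\exists\bar y\ \theta(\bar y)\wedge\varphi[\bar y]$ on data words.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). We prove (b) by induction on the query, as in~\cite{BL12}. Suppose
that $\phi$ is built by one rule from $\phi_1,\ldots,\phi_r$. Add $r$ bits to the
labels, and let $\phi'$ be the query that reads these bits in place of
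$\phi_1,\ldots,\phi_r$. The language $L_{\phi'}$ is regular in case (R1), and is
covered by Propositions~\ref{prop:test} and~\ref{prop:class} in cases (R2) and
(R3). Intersect it with the inverse images of the languages $L_{\phi_i}$, which
force the bits to be correct, and then erase the bits. The result is $L_\phi$,
so Lemma~\ref{lem:closure} applies.

The language of a boolean query $\phi$ is the inverse image of $L_\phi$ under
$a\mapsto(a,1)$. Hence (b) implies (c), and it also gives one inclusion of the
last assertion. For the other inclusion, take a formula as in
Lemma~\ref{lem:closure}, move $X_1,\ldots,X_r$ into the labels, and write the
rest as $\neg\exists Y\ \class(Y)\wedge\neg\varphi$. Finally, (c) implies (a) by
Proposition~\ref{prop:hard}.
\end{proof}

\paragraph{Proof strategy.}
In the rest of this section we state a result on guidance systems and derive
Proposition~\ref{prop:class} from it. That result is proved in
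Section~\ref{sec:width}. Propositions~\ref{prop:test} and~\ref{prop:hard} are
proved in Section~\ref{sec:tests}.

\subsection{The core result}

Consider a regular query $\varphi[x,Y_1,\ldots,Y_k]$, a tree $t$, and an
arbitrary set $E$ of $k$-tuples of sets of nodes. A tuple $W=(Y_1,\ldots,Y_k)$
\emph{marks} the nodes in $Y_1\cup\cdots\cup Y_k$. We always assume that each
tuple in $E$ marks at least one node. A tuple $W\in E$ is a \emph{witness} for
$x$ if $\varphi[x,W]$ holds, and a node that has a witness is a \emph{source}.

The next notions are adapted from~\cite{BL12}. A \emph{guide} consists of a
nonempty set of sources and one target node. Its \emph{support} is the smallest
connected subgraph of $t$ that contains them all. A \emph{guidance system for} a
set of sources $X$ is a set of guides whose sets of sources partition $X$, and
in which every source has a witness that marks its target. The system is
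\emph{consistent} if in each guide a single witness can be used for all the
sources. Its \emph{width} is the least number of colors with which the guides can
be colored so that supports of the same color share no node.

\begin{theorem}\label{thm:width}
Let $\varphi[x,Y_1,\ldots,Y_k]$ be given by an automaton with $n$ states. For
every $t$ and $E$, every set of sources has a consistent guidance system of width
at most $120n^2$.

Conversely, for every $m\geq1$ there are a query $\varphi[x,y_1,y_2]$ with $2m+2$
states, over three letters, and a data word in which, for $E={\sim}$, some set of
sources has no guidance system of width less than $m^2/2$.
\end{theorem}

The core result of~\cite{BL12} is the existence of some bound when $k=2$ and both
sets are singletons.

\subsection{From Theorem~\ref{thm:width} to Proposition~\ref{prop:class}}

On input $(t\otimes X,\sim)$, the class automaton guesses, for each of $120n^2$
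colors, a set of sources, a set of targets and a set of edges. Write $xRy$ if for
some color, $x$ is a source, $y$ is a target, and all edges between them have
that color. The relation $R$ is definable in MSO from the guess. The automaton
checks the following for every class $Y$.
\begin{enumerate}
\item[A.] Every $x$ with $\varphi[x,Y]$ belongs to $X$.
\item[B.] Every $x\in X$ has some $y$ with $xRy$.
\item[C.] If $xRy$ and $y\in Y$, then $\varphi[x,Y]$ holds.
\end{enumerate}
Condition A says that $X$ contains all selected nodes. Conditions B and C imply
that it contains no others. Conversely, let $X$ be the set of selected nodes, and
apply Theorem~\ref{thm:width} with $E$ the set of classes. Supports of the same
color are disjoint, so for this guess $R$ relates each source to its own target
only. The class of that target is a witness, and all checks succeed. \qed

\section{Proof of Theorem~\ref{thm:width}}\label{sec:width}

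Fix an automaton with states $Q$, where $|Q|=n$, together with $t$, $E$ and a set
of sources $X$. For each $x\in X$, fix a witness $W_x$ and a run $\rho_x$ for
$\varphi[x,W_x]$. Most sources will later exchange their witness for that of
another source.

We first build the main parts of the guides. A \emph{trunk} is a connected
subgraph of $t$, with a tuple $W\in E$ and a target node that lies in the subgraph
and is marked by $W$. The trunk \emph{serves} $x$ if $W$ is a witness for $x$, and
the trunk contains an ancestor $h$ of $x$, possibly $x$ itself, such that $W$
marks no node below any edge of the path from $h$ to $x$. We build trunks along a
single path, then in the whole tree, and finally connect the sources to them.

\subsection{Tracks}

The following lemma takes the place of Ramseyan splits. Covering runs by a few
disjoint paths is familiar from the tape construction for deterministic automata,
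see~\cite{BPa11}.

\begin{lemma}\label{lem:tracks}
Let $G$ be a directed graph on $\set{0,\ldots,\ell}\times Q$ in which every arc
goes from some layer $\set{j-1}\times Q$ to the layer $\set j\times Q$. There is a
family of paths, called \emph{tracks}, and for each track $T$ there are sets of
layers $T^\downarrow$ and $T^\uparrow$, with the following properties.
\begin{enumerate}
\item[(i)] Each layer belongs to $T^\downarrow$ for at most $3n$ tracks $T$, and
likewise for $T^\uparrow$.
\item[(ii)] Let $A,B$ be nonempty paths such that $B$ begins in the layer after
the last layer of $A$. Then for some track $T$, either $A$ meets $T$ and all
layers of $B$ are in $T^\downarrow$, or $B$ meets $T$ and all layers of $A$ are
in $T^\uparrow$.
\end{enumerate}
\end{lemma}

\begin{proof}
We delete the vertices in $n$ rounds, each of which takes one vertex from every
layer. In a round, choose a longest remaining path that begins in layer $0$. Then
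choose a longest remaining path that begins in the first layer not yet covered,
and so on. A single vertex counts as a path. The chosen paths are the tracks of
the round, and they split the layers into intervals. Let $T^\downarrow$ consist of
the interval of $T$ and the next two intervals of its round. Let $T^\uparrow$
consist of the interval of $T$ and the previous two. This gives (i).

For (ii), consider the first round that deletes a vertex of $A$ or $B$, and let
$T$ be a track of this round that contains such a vertex. Both paths are intact
when the round begins. Therefore neither of them visits the first layers of two
consecutive intervals of the round, since a longer track could then have been
chosen. If $A$ and $B$ together met four intervals, they would visit the first
layers of three consecutive intervals, and one of the paths would visit two
consecutive ones. So they meet at most three intervals. These are consecutive and
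include the interval of $T$, which gives (ii).
\end{proof}

\subsection{Trunks along one path}

Consider a path $v_1,\ldots,v_\ell$ from some node down to a leaf. The \emph{side
subtree} $S_j$ is the subtree of the child of $v_j$ that is off the path; it may
be empty. A source $x$ is \emph{local} to a subtree if the subtree contains both
$x$ and a node marked by $W_x$. A source \emph{belongs} to the path if it is local
to the subtree of $v_1$, but to no side subtree.

\begin{lemma}\label{lem:path}
The sources that belong to the path can be served by trunks, each consisting of a
segment of the path and possibly a \emph{tail}, which goes from this segment down
to the target in a side subtree. Each edge of the path is used by at most $12n^2$
trunks, and each side subtree is entered by at most $13n^2$ tails.
\end{lemma}

\begin{proof}
For $1\le j\le\ell$, \emph{cell} $j$ consists of $v_j$ and $S_j$. Cell $0$
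consists of the nodes outside the subtree of $v_1$, and cell $\ell+1$ is empty.
Let $e_j$ be the edge between cells $j$ and $j+1$; for $e_\ell$ take a dummy edge
below $v_\ell$.

Let $x$ belong to the path, and let $i_x$ be its cell. Either $x=v_{i_x}$, or
$W_x$ marks nothing in $S_{i_x}$. If $W_x$ marks $v_{i_x}$, then this single node
is a trunk that serves $x$. If it marks some other node of the cell, then
$x=v_{i_x}$, and we serve $x$ by a tail to that node. These cases use no edge of
the path, and at most one tail in each side subtree.

For each remaining source $x$, let $a_x<i_x<b_x$ be the nearest cells that contain
a node marked by $W_x$. If there is none on one of the sides, put $a_x=0$ or
$b_x=\ell+1$. Since $x$ is local to the subtree of $v_1$, we cannot have both
$a_x=0$ and $b_x=\ell+1$.

Define a graph $G$ with an arc from $(j-1,p)$ to $(j,q)$ whenever the automaton
has a partial run on cell $j$, with no marks and no source there, that puts $p$ on
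$e_{j-1}$ and $q$ on $e_j$. The states of $\rho_x$ form two paths in $G$: a path
$A_x$ in layers $a_x,\ldots,i_x-1$, and a path $B_x$ in layers
$i_x,\ldots,b_x-1$. Assign to $x$ a track given by Lemma~\ref{lem:tracks}(ii).
Call $x$ \emph{downward} if the first alternative holds, and \emph{upward}
otherwise.

\emph{Forming groups.} Fix a track $T$, and consider the downward sources assigned
to it. For each of them choose a layer $\lambda_x$ in which $A_x$ meets $T$. We
process these sources in order of increasing $\lambda_x$ and put them into groups.
Groups claim vertices of $G$; initially no vertex is claimed. To process $x$,
follow $B_x$ until the first claimed vertex.
\begin{itemize}
\item If there is no such vertex, $x$ becomes the \emph{leader} of a new group,
which claims all of $B_x$.
\item Otherwise $x$ joins the group that has claimed this vertex, and the group
also claims the earlier vertices of $B_x$.
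\end{itemize}
From any vertex claimed by a group with leader $z$, a path of vertices claimed by
that group leads to the last vertex of $B_z$.

We show that $W_z$ is a witness for every member $x$ of the group of $z$. We have
\[
a_z\le\lambda_z\le\lambda_x<i_x<b_z ,
\]
so $W_z$ marks nothing in cells $\lambda_z+1,\ldots,b_z-1$. These cells contain
both $x$ and $z$. Paste together the following five pieces:
\begin{enumerate}
\item the run $\rho_z$ on the cells up to $\lambda_z$;
\item the track $T$ from layer $\lambda_z$ to layer $\lambda_x$;
\item the run $\rho_x$ from layer $\lambda_x$, through the cell of $x$, to the
vertex where $x$ joined the group;
\item a claimed path from there to the last vertex of $B_z$;
\item the run $\rho_z$ on the cells from $b_z$ on.
\end{enumerate}
The first and last pieces contain all the marks of $W_z$, the other pieces contain
no marks, and the only source is $x$. So this is a run for $\varphi[x,W_z]$.

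Say that a group \emph{occupies} $e_j$ if it claims a vertex in layer $j$. The
group of $z$ occupies $e_{i_x},\ldots,e_{b_z-1}$ for each of its members $x$. The
groups of $T$ claim disjoint sets of vertices, all in layers from $T^\downarrow$.
By Lemma~\ref{lem:tracks}(i), each edge is occupied by at most $3n^2$ downward
groups in total.

The upward sources are grouped symmetrically. Here $\lambda_x$ is a layer where
$B_x$ meets the track, we process sources in order of decreasing $\lambda_x$, and
we follow $A_x$ backwards. Each edge is occupied by at most $3n^2$ upward groups.

\emph{From groups to trunks.} A group with leader $z$ receives one trunk, with the
tuple $W_z$. Its target is a marked node in cell $b_z$ if the group is downward,
and in cell $a_z$ if it is upward. Its segment consists of the occupied edges.

This fails for downward groups with $b_z=\ell+1$ and for upward groups with
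$a_z=0$, which we call \emph{exceptional}. They occupy $e_\ell$ and $e_0$
respectively, so there are at most $6n^2$ of them. An exceptional group uses the
whole path as its segment, and takes its target in the other one of the cells
$a_z,b_z$. In all cases the trunk serves each member $x$, with $h=v_{i_x}$.

An edge of the path is used by at most $3n^2+3n^2+6n^2$ trunks. A group with a
target in cell $j$ is downward and occupies $e_{j-1}$, or is upward and occupies
$e_j$, or is exceptional. Hence at most $12n^2+1$ tails enter $S_j$.
\end{proof}

\subsection{Choosing the paths}

Tails that begin on different paths could accumulate deep in the tree. To prevent
this, we choose each path after the tails that enter it are known. This combines
the heavy paths of~\cite{ST83} with the top-down balancing used in~\cite{BL12}
for the trivial arrangement.

\begin{lemma}\label{lem:trunks}
The set $X$ can be served by trunks so that each edge is used by at most $38n^2$
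of them.
\end{lemma}

\begin{proof}
We process subtrees recursively, starting with $t$. The invariant is that when we
reach a subtree, the trunks built so far meet it only in tails, and there are at
most $26n^2$ such tails.

Build a path from the root of the subtree to a leaf, always moving to a child
whose subtree contains the targets of the largest number of these tails. Each side
subtree then receives at most half of them. Apply Lemma~\ref{lem:path} to the
path. This adds at most $13n^2$ tails to each side subtree, so the side subtrees
satisfy the invariant, and we process them in turn.

Every source is local to $t$, and therefore belongs to one of the paths. An edge
on a path is used by at most $26n^2+12n^2$ trunks. Every other edge enters a side
subtree, and is used by at most $26n^2$ trunks.
\end{proof}

\subsection{From trunks to guides}

We now attach the sources to the trunks of Lemma~\ref{lem:trunks}, one source at a
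time. Trunks claim pairs $(e,q)$, consisting of an edge and a state, and each pair
is claimed at most once. We keep the following invariant. If $(e,q)$ is claimed by
a trunk with tuple $W$, then
\begin{itemize}
\item $W$ marks nothing below $e$;
\item for some $z$ below $e$, there is a run for $\varphi[z,W]$ with $q$ on $e$;
\item $e$ is connected to the trunk by edges that it has claimed.
\end{itemize}
To attach $x$, take a trunk that serves it, with tuple $W$ and ancestor $h$, and a
run $\rho$ for $\varphi[x,W]$. Walk from $x$ up to $h$, looking at the pairs
$(e,\rho(e))$. If none is claimed, attach $x$ to this trunk. Otherwise stop at the
first claimed pair $(e,q)$, and attach $x$ to the trunk that claimed it. The tuple
$W'$ of that trunk is a witness for $x$: neither $W$ nor $W'$ marks a node below
$e$, so the part of $\rho$ below $e$ can be pasted into the run given by the
invariant. In both cases, the trunk to which $x$ is attached claims the unclaimed
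pairs passed on the way. This preserves the invariant.

Each trunk with at least one attached source gives a guide, and these guides form
a consistent guidance system for $X$. The support of a guide is contained in its
trunk and its claimed edges. Thus each edge lies in at most $38n^2+n\le39n^2$
supports. A support that contains a node $v$ either contains an edge incident to
$v$, or has $v$ as its only source. So each node lies in at most
$117n^2+1\le120n^2$ supports.

Color the guides greedily, in order of increasing depth of the top node of the
support. If a support meets an earlier one, then the earlier one contains its top
node. Therefore $120n^2$ colors suffice, which proves the first part of
Theorem~\ref{thm:width}.

\subsection{The lower bound}

On words over $\set{a,b,c}$, let $\varphi[x,y_1,y_2]$ say that $y_1<x<y_2$, and
that $m$ divides both the number of $a$'s between $y_1$ and $x$ and the number of
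$b$'s between $x$ and $y_2$. An automaton needs one state before $y_1$, one after
$y_2$, and $m$ states for each count.

Consider the word $uuu$, where $u=((ca)^mb)^m$. The \emph{signature} of a position
with label $c$ is the pair of the numbers of $a$'s and of $b$'s before it, modulo
$m$. Each of the $m^2$ signatures occurs exactly once in each copy of $u$. Let the
two positions with the same signature in the first and third copies form a class,
and let all other classes be singletons.

Let $X$ be the set of $c$'s in the middle copy. A position of $X$ has exactly one
witness, namely the pair with its own signature. So the $m^2$ sources have
different targets, and lie in different guides. Each of these guides uses one of
the two edges that leave the middle copy. At least $m^2/2$ of them use the same
edge, and need different colors. This completes the proof of
Theorem~\ref{thm:width}. \qed

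\section{Eliminating data tests}\label{sec:tests}

We prove Proposition~\ref{prop:test} by reducing it to
Proposition~\ref{prop:class}. The idea is to remember boundedly many values at
each edge of the tree. An equality between two witnesses is then either visible in
this memory, or it can be broken by choosing other witnesses. For a disjunctive
test, it turns out that the invisible equalities need to be examined in one class
only. Keeping a bounded number of representatives is a known way to evaluate
queries with inequalities~\cite{PY99,KMRS14}.

Until Section~\ref{sec:hard}, fix a disjunctive test $\theta(y_1,\ldots,y_k)$ and
an automaton for $\varphi[x,y_1,\ldots,y_k]$.

\subsection{Thresholds}

Consider values $d_1,\ldots,d_k$ and numbers
$\tau_1,\ldots,\tau_k\in\set{1,\ldots,N}$. A \emph{threshold} is a function $f$
from $\set{d_1,\ldots,d_k}$ to the integers that are at most $N$. It defines a
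partition $P_f$, in which $i$ and $j$ share a block if
\[
d_i=d_j\qquad\text{and}\qquad \min(\tau_i,f(d_i))=\min(\tau_j,f(d_j)).
\]

\begin{lemma}\label{lem:threshold}
If $P_f\in\theta$ for some threshold $f$, then this also holds for
\begin{enumerate}
\item[(i)] some constant threshold, and for
\item[(ii)] some threshold that is equal to $N$ on all values but at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $1_J$ for the characteristic function of a set of values $J$. Lowering a
threshold by one at a value $d$ either changes nothing, or merges two blocks with
value $d$. For different values these pairs of blocks are disjoint. So
by~\eqref{eq:disj}, whenever $P_g\notin\theta$ we have
\begin{equation}\label{eq:step}
P_{g-1_J}\in\theta\quad\iff\quad P_{g-1_{\set d}}\in\theta
\ \text{ for some } d\in J.
\end{equation}

For (i), take $f$ with $P_f\in\theta$ and with $\max f-\min f$ as small as
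possible. Suppose that $f$ is not constant. Let $J$ be the set where it is
minimal, and let $g=f+1_J$. By the choice of $f$, both $P_g$ and $P_{g-1}$ are
outside $\theta$. Applying~\eqref{eq:step} to the set of all values shows that no
$P_{g-1_{\set d}}$ is in $\theta$. Applying it to $J$ then gives
$P_f\notin\theta$, a contradiction.

For (ii), take a pointwise maximal $f$ with $P_f\in\theta$, and let
$J=\set{d: f(d)<N}$. Suppose that $|J|\ge2$, and let $g=f+1_J$. By maximality,
$P_g\notin\theta$. By~\eqref{eq:step}, $P_{g-1_{\set d}}\in\theta$ for some
$d\in J$. But $g-1_{\set d}$ is larger than $f$, a contradiction.
\end{proof}

\subsection{Sketches}

Fix a data tree. Deleting a non-dummy edge splits it into two \emph{branches}. The
\emph{head} of a branch is its endpoint of the deleted edge. Removing the head
leaves at most two \emph{subbranches}. A \emph{partial run} on a branch, with
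\emph{interface} $(I,q)$, places the variables $y_i$ for $i\in I$ in the branch
and does not place $x$. It labels the edges incident to the nodes of the branch,
obeying the automaton, and it puts $q$ on the deleted edge.

A \emph{sketch} on $I$ is a partition of $I$ with an injective partial function
from blocks to values. We view this function as a set of pairs. Blocks with a
value are \emph{named} and the others are \emph{anonymous}. A \emph{weakening} of
a sketch is obtained by making some of its blocks anonymous. A placement of the
variables \emph{matches} a sketch \emph{avoiding} a set of values $F$ if
\begin{itemize}
\item its pattern is the partition of the sketch,
\item the named blocks carry their values, and
\item the anonymous blocks carry values outside $F$.
\end{itemize}
A sketch is \emph{realizable} for a branch and an interface $(I,q)$ if for every
$F$ with $|F|\le k-|I|$, some partial run with this interface matches it avoiding
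$F$.

To \emph{glue} sketches on disjoint sets, take their union and merge the named
blocks that have the same value. Variables at fixed nodes can take part in a
gluing, as a sketch in which all blocks are named.

\begin{lemma}\label{lem:glue}
Let $\sigma$ be a sketch on $I$, obtained by gluing some variables at fixed nodes
with realizable sketches for several branches. If $|F|\le k-|I|$, then there are
partial runs on these branches, with the given interfaces, that together with the
fixed variables match $\sigma$ avoiding $F$.
\end{lemma}

\begin{proof}
Choose the partial runs one after another. For the branch with variables $I'$,
avoid $F$ and the values of all variables in $I\setminus I'$ that are named or
already placed. These are at most $k-|I'|$ values.
\end{proof}

For each branch and interface $(I,q)$ we define a set of \emph{stored} sketches,
by induction on the size of the branch. First form the \emph{candidates}. Choose
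which variables of $I$ to place on the head, and distribute the others among the
subbranches. Choose states around the head that the automaton allows, with $q$ on
the deleted edge. Each subbranch now has an interface; choose a stored sketch for
it. Gluing these sketches with the variables on the head gives a candidate. By
Lemma~\ref{lem:glue}, all candidates are realizable.

Next we reduce the set of candidates. Distinct sets form a \emph{sunflower} if all
their pairwise intersections are equal to one set, the \emph{core}. As long as
there are $k^2+1$ sketches with the same partition whose sets of pairs form a
sunflower, replace them by the sketch given by the core. The sketches left at the
end are stored. They have three properties.
\begin{itemize}
\item \emph{They are realizable.} If $|F|\le k$, then at most $k^2$ pairs have a
value in $F$. So some member of the sunflower has no such pair outside the core. A
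partial run that matches this member avoiding $F$ also matches the core avoiding
$F$.
\item \emph{Their number is bounded in terms of $k$.} This is the sunflower
lemma~\cite{ER60}: a family of more than $s!\,(p-1)^s$ sets of size $s$ contains a
sunflower with $p$ members.
\item \emph{Every candidate has a stored weakening.} We fix one, and call it the
\emph{chosen} weakening.
\end{itemize}

\subsection{The annotation}

We record this construction in the labels. The values that occur in the stored
sketches of a branch are its \emph{registers}. There are boundedly many, and we
number them. Each register is the value of the head or a register of a subbranch.
The \emph{local values} of a node $v$ are its own value and the registers of the
at most three branches obtained by removing $v$. We refer to them by names from a
fixed finite set. The \emph{annotation} of $v$ records:
\begin{enumerate}
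\item which local values are equal;
\item for each branch with head $v$ and each of its registers, a local value that
the register copies, coming from $v$ or from a subbranch;
\item for each such branch, the stored sketches and the chosen weakenings, written
with names in place of values.
\end{enumerate}
The annotations come from a finite alphabet. An annotated data tree is
\emph{correct} if it arises from some execution of the construction. Every data
tree has a correct annotation.

\begin{lemma}\label{lem:annotation}
A class automaton recognizes the correctly annotated data trees.
\end{lemma}

\begin{proof}
The transducer checks that all names in use exist. It also checks that items 2 and
3 at each node are a possible outcome of the construction, given the sketches
recorded at the neighbors and the equalities declared in item 1. This is a local
check, since the construction only compares values for equality.

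Starting from a name and following item 2, we move into smaller and smaller
branches, until we reach the value of some node. Call this node the \emph{origin}
of the name. Origins are definable in MSO. The class condition for $Y$ considers
each node, and each two names there such that the first has its origin in $Y$. It
checks that they are declared equal if and only if the second has its origin in
$Y$. Thus item 1 is truthful when each name stands for the value of its origin. By
induction on the size of branches, all checks succeed exactly when the annotation
is correct.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:test}}

We give a regular query $\psi[x,Y]$ such that in correctly annotated data trees,
\begin{equation}\label{eq:elim}
\exists\bar y\ \ \theta(\bar y)\wedge\varphi[x,\bar y]
\quad\iff\quad \exists Y\ \ \class(Y)\wedge\psi[x,Y].
\end{equation}
This suffices. Take the automaton of Proposition~\ref{prop:class} for the right
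side, intersect it with that of Lemma~\ref{lem:annotation}, and erase the
annotation.

Fix $x$. For $v\neq x$, let $D_v$ be the branch with head $v$ that does not
contain $x$. Call a set of nodes \emph{closed} if it is a union of such branches,
possibly the empty union.

A tuple $\bar y$ and a run $\rho$ for $\varphi[x,\bar y]$ give each $D_v$ an
interface. We define a stored sketch $\sigma_v$ for this interface by induction:
glue the sketches of the subbranches with the variables on $v$, and take the
chosen weakening of this candidate. Define $\sigma_x$ by gluing the sketches of
the neighbors of $x$ with the variables on $x$. Let $z_i$ be the node where a
weakening makes the block of $i$ anonymous, or $x$ if this never happens. It lies
on the path from $y_i$ to $x$.

A named block keeps its value, a block becomes anonymous as a whole, and anonymous
blocks are never merged. It follows that in each sketch $\sigma_v$, two variables
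$i,j$ share a block exactly when $y_i\sim y_j$ and either both are named or
$z_i=z_j$. In particular, they share a block of $\sigma_x$ exactly when
$y_i\sim y_j$ and $z_i=z_j$.

For a closed set $U$ and a class $Y$ we define two partitions.
\begin{itemize}
\item In $P_U$, the variables $i,j$ share a block if $y_i\sim y_j$ and either
$z_i=z_j$ or $z_i,z_j\notin U$.
\item $P_{U,Y}$ is obtained from the partition of $\sigma_x$ by merging all $i$
with $y_i\in Y$ and $z_i\notin U$ into one block.
\end{itemize}
The first partition is the pattern of some tuple $\bar y'$ that satisfies
$\varphi[x,\bar y']$. Indeed, it is the partition obtained by gluing the sketches
$\sigma_v$ of the maximal branches $D_v\subseteq U$ with the variables outside
$U$. Lemma~\ref{lem:glue} provides matching partial runs, which we paste into
$\rho$.

The second partition can be computed without using $\sim$. Let $\psi[x,Y]$ say:
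\begin{quote}
there are $\bar y$, a run $\rho$ for $\varphi[x,\bar y]$ and a closed set $U$ such
that $P_{U,Y}\in\theta$.
\end{quote}
When written with names, the sketches $\sigma_v$ range over a finite set, and each
is determined locally by the annotation and the preceding sketches. An MSO formula
can guess them, and can read off the nodes $z_i$ and the partition of $\sigma_x$.
So $\psi$ is regular.

It remains to prove~\eqref{eq:elim}. Number the nodes $1,\ldots,N$ so that $x$
comes last, and so that for each $c\le N$ the set $U_c$ of nodes with numbers below
$c$ is closed. Any given closed set is of the form $U_c$ for a suitable numbering.
Let $d_i$ be the value of $y_i$, and let $\tau_i$ be the number of $z_i$. Then the
constant threshold $c$ defines $P_{U_c}$. The threshold that is $c$ on the class
$Y$ and $N$ on all other values defines $P_{U_c,Y}$.

Suppose that $\bar y$ satisfies the left side of~\eqref{eq:elim}, and take any run
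and any numbering as above. The pattern of $\bar y$ is defined by the constant
threshold $1$. By Lemma~\ref{lem:threshold}(ii), some $P_{U_c,Y}$ is in $\theta$,
and so the right side holds.

Conversely, suppose that $P_{U,Y}\in\theta$ for some $\bar y$, $\rho$, $U$ and
class $Y$. Choose a numbering in which $U$ is an initial segment. By
Lemma~\ref{lem:threshold}(i), some $P_{U_c}$ is in $\theta$. This is the pattern of
a tuple $\bar y'$ with $\varphi[x,\bar y']$, and so the left side holds. \qed

\subsection{Proof of Proposition~\ref{prop:hard}}\label{sec:hard}

We use a fooling set argument, which generalizes the argument for two attributes
in~\cite{BL12}. Suppose that~\eqref{eq:disj} fails for $P\notin\theta$ and $M$.
Then there are disjoint nonempty sets $M_1,M_2\subseteq M$ for which one of the
following holds.
\begin{enumerate}
\item[(I)] $P+M_1\in\theta$ and $P+(M_1\cup M_2)\notin\theta$.
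\item[(II)] $P+M_1\notin\theta$, $P+M_2\notin\theta$ and
$P+(M_1\cup M_2)\in\theta$.
\end{enumerate}
Indeed, if only the right side of~\eqref{eq:disj} holds, for a pair $m$, then
$M_1=\set m$ and $M_2=M\setminus\set m$ satisfy (I). If only the left side holds,
take a minimal $M'\subseteq M$ with $P+M'\in\theta$. It has at least two pairs, and
splitting it into two nonempty parts gives (II).

Declare each block of $P$ \emph{left} or \emph{right}, so that each pair in
$M_1\cup M_2$ has one block of each kind. Fix a large $N$. For
$a,b\in\set{1,\ldots,N}$, the \emph{left record} of $(a,b)$ is a data word with
one position for each variable $i$ in a left block, in increasing order. This
position has label $i$. Its value is
\begin{itemize}
\item $(m,a)$, if the block of $i$ is in a pair $m\in M_1$;
\item $(m,b)$, if the block of $i$ is in a pair $m\in M_2$;
\item the block of $i$ itself, otherwise.
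\end{itemize}
Right records are defined in the same way from the right blocks. Let
$\varphi[\bar y]$ say that each $y_i$ has label $i$, and that the variables fill
one left record and one right record. This is a regular query that does not depend
on $N$. For the records of $(a,b)$ and $(a',b')$, the pattern of $\bar y$ is
obtained from $P$ by merging along $M_1$ if $a=a'$, and along $M_2$ if $b=b'$.

There are at most $kN$ values. For $A\subseteq\set{1,\ldots,N}^2$, let $u_A$
consist of a list of all values, with a blank label, followed by the left records
of the elements of $A$. Define $v_A$ likewise with right records. Let $L$ be the
language of $\neg\exists\bar y\ \theta(\bar y)\wedge\varphi[\bar y]$.

In case (I), let $A$ and $B$ be graphs of permutations. If $A=B$, then only the
patterns $P$ and $P+(M_1\cup M_2)$ occur in $u_Av_B$. Otherwise $P+M_1$ occurs. So
$u_Av_B\in L$ if and only if $A=B$, and we consider the $N!$ words $u_Av_A$. In
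case (II), $u_Av_B\in L$ if and only if $A$ and $B$ are disjoint, and we consider
the $2^{N^2}$ words $u_Av_B$ where $B$ is the complement of $A$. In both cases we
have a family of words in $L$ such that exchanging the halves of any two of them
produces at least one word outside $L$.

Suppose that a class automaton defines $L$, and that its transducer and class
condition have at most $c$ states each. For each word in the family, fix a run of
the transducer and a run of the class condition for each value, witnessing
acceptance. Note the states of these runs on the edge between the two halves.
There are at most $c^{kN+1}$ possible outcomes, so for large $N$ two words have the
same outcome. All the words have the same set of values. Hence the runs can be
pasted, and both words with exchanged halves are accepted. This is a contradiction.
\qed

\section{Applications}

\paragraph{Satisfiability.}
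A data tree is \emph{bipartite} if its nodes can be split into two connected sets,
each containing at most one node from every class. Emptiness of class automata is
decidable on such trees~\cite[Section~6]{BL12}. Our translations are effective, so
on bipartite data trees satisfiability is decidable for $\XP^+(\Theta)$, where
$\Theta$ is the set of all disjunctive tests. The same applies to any other family
of inputs on which emptiness of class automata is decidable, provided that it is
defined without reference to the labels.

\paragraph{Two classes at once.}
Rule (R3) cannot be extended to two classes, as in
$\exists Y_1\exists Y_2\ \class(Y_1)\wedge\class(Y_2)\wedge\varphi[x,Y_1,Y_2]$.
Such a rule expresses the test $y_1\sim y_2\wedge y_3\sim y_4$, which is not
disjunctive by Example~\ref{ex:tests}.

\paragraph{XPath is strictly weaker.}
The last assertion of Theorem~\ref{thm:main} fails for XPath. The property below is
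defined with a single use of (R3), so this rule is a proper extension of XPath.

\begin{theorem}
The set of data words in which every class has even size is not the image, under a
relabeling, of a set of data words defined by a boolean XPath query.
\end{theorem}

\begin{proof}
Suppose that it is the image of a language $K$ defined by such a query. Extend the
labels of each word with the truth values of all subqueries. Let $\alpha$ be a
morphism into a finite monoid $S$ that recognizes all the formulas
$\varphi[x,y_1,y_2]$ used in rule (R2). It reads extended words with marks for the
three variables.

Consider a cut between two positions. The \emph{left profile} of a class is the set
of pairs $(j,\alpha(w))$, where $j\in\set{1,2}$ and $w$ is the prefix before the
cut, with $y_j$ marked on a position of the class and with no other mark. The
\emph{right profile} is defined likewise with the suffix.

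Suppose that two classes have the same left profile and the same right profile. We
claim that exchanging their parts after the cut does not change the truth value of
any subquery. The proof is by induction, and only (R2) needs an argument. Take a
triple $(x,y_1,y_2)$ that satisfies $\varphi$. Whether $y_1\sim y_2$ holds is
unaffected, unless $y_1,y_2$ are on opposite sides of the cut and both lie in the
union of the two classes. In that case, one of them is the only variable on its
side. Move it to a position of the other class, on the same side, that gives the
same value under $\alpha$. The new triple satisfies $\varphi$, and its test has the
same outcome after the exchange as the old test had before. The converse direction
is symmetric, which proves the claim.

Fix an even $s>4|S|$ and a large $m$. Take a data word with $m$ segments and with
one class for each $s$-element set $Z\subseteq\set{1,\ldots,m}$. This class has one
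position in each segment from $Z$. By assumption, some labeling of this data word
is in $K$. Let cut $p$ be the cut just before segment $p$. By Ramsey's theorem,
there is a set $H\subseteq\set{1,\ldots,m}$ of size $2s+1$ such that:
\begin{itemize}
\item all unmarked factors between two cuts from $H$ have the same image $e$ under
$\alpha$;
\item for $Z\subseteq H$ and $p\in H\setminus Z$, the profiles of the class $Z$ at
cut $p$ depend only on the number $r$ of elements of $Z$ below $p$.
\end{itemize}
Call these profiles $\mathit{Left}_r$ and $\mathit{Right}_r$. Moving the cut to the
right within $H$ multiplies the elements of the left profile by $e$, and adds
elements for the positions of the class that are passed. Passing none gives
$\mathit{Left}_r\cdot e=\mathit{Left}_r$, and passing one gives
$\mathit{Left}_r\cdot e\subseteq\mathit{Left}_{r+1}$. So
$\mathit{Left}_r\subseteq\mathit{Left}_{r+1}$. Symmetrically,
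$\mathit{Right}_r\supseteq\mathit{Right}_{r+1}$.

Profiles have at most $2|S|$ elements, so for some $r<s$ both inclusions are
equalities. Cut at the middle element of $H$, and take two classes contained in $H$
that avoid this element and have $r$ and $r+1$ positions before it. By the claim,
exchanging their parts after the cut gives a word in $K$. This word has a class of
odd size $s-1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFP12} V.~B\'ar\'any, M.~Boja\'nczyk, D.~Figueira and P.~Parys.
Decidable classes of documents for XPath. In \emph{FSTTCS}, pages 99--111, 2012.

\bibitem{BFG08} M.~Benedikt, W.~Fan and F.~Geerts.
XPath satisfiability in the presence of DTDs. \emph{J. ACM}, 55(2), 2008.

\bibitem{BDMSS11} M.~Boja\'nczyk, C.~David, A.~Muscholl, T.~Schwentick and
L.~Segoufin. Two-variable logic on data words.
\emph{ACM Trans. Comput. Log.}, 12(4), 2011.

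\bibitem{BL12} M.~Boja\'nczyk and S.~Lasota.
An extension of data automata that captures XPath.
\emph{Log. Methods Comput. Sci.}, 8(1:05), 2012.

\bibitem{BPa11} M.~Boja\'nczyk and P.~Parys.
XPath evaluation in linear time. \emph{J. ACM}, 58(4), 2011.

\bibitem{BP16} M.~Boja\'nczyk and M.~Pilipczuk.
Definability equals recognizability for graphs of bounded treewidth.
In \emph{LICS}, 2016.

\bibitem{Bol11} B.~Bollig.
An automaton over data words that captures EMSO logic. arXiv:1101.4475, 2011.

\bibitem{Col07} T.~Colcombet.
A combinatorial theorem for trees. In \emph{ICALP}, 2007.

\bibitem{ER60} P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{GMR26} S.~Guha, A.~Manuel and S.~P.~Rishal.
Set automata and limits of decidability of two-variable logic on data words.
arXiv:2605.09077, 2026.

\bibitem{KMRS14} P.~Koutris, T.~Milo, S.~Roy and D.~Suciu.
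Answering conjunctive queries with inequalities. arXiv:1412.3869, 2014.

\bibitem{PY99} C.~H.~Papadimitriou and M.~Yannakakis.
On the complexity of database queries. \emph{J. Comput. Syst. Sci.}, 58(3), 1999.

\bibitem{ST83} D.~D.~Sleator and R.~E.~Tarjan.
A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3), 1983.

\bibitem{Wu11} Z.~Wu.
A decidable extension of data automata. arXiv:1106.1235, 2011.

\end{thebibliography}

\end{document}
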